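# The zero scheme of a holomorphic vector field is the spectrum of a cohomology ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carrell and Lieberman attached to the zeros of a vector field on a projective manifold a filtered ring whose associated graded ring is the cohomology ring. We determine the ring itself, for every vector field with a zero: it is the cohomology ring of the zero locus of the semisimple part. It follows that the local algebra of any isolated zero is the cohomology ring of a projective manifold, and that in dimension $n$ its length is at most $2^n$. The Akyildiz–Carrell isomorphism and product formula therefore hold without a torus action. The method applies to all connected linear algebraic groups and to singular varieties. It gives a local criterion for the surjectivity problem of Carrell and Kaveh.

## 1. Introduction

Varieties are complex and reduced, but may be reducible. Cohomology has complex coefficients.

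Let $X$ be a smooth connected projective variety of dimension $n$, and let $V$ be a vector field on $X$ with nonempty zero scheme $Z$. Contraction with $V$ gives the Koszul complex
$$K(X,V)=\bigl(\Omega^n_X\to\cdots\to\Omega^1_X\to\mathcal O_X\bigr),$$
with $\Omega_X^p$ in degree $-p$. Its hypercohomology is a ring
$$A(X,V)=\mathbb H^*(X,K(X,V)).$$
If $Z$ is finite, then $A(X,V)=\mathcal O(Z)$.

### What was known

Carrell and Lieberman [CL1, CL2] proved that $A(X,V)$ has a filtration with $\operatorname{gr}A(X,V)\cong H^*(X)$. The sharper results all use a torus.

* If $V$ comes from a torus action, then $A(X,V)$ is the cohomology ring of the fixed locus; see [CKP].
* Suppose $V$ has one zero and generates the unipotent radical of a Borel subgroup $\mathfrak B\subset SL_2$ acting on $X$. Such an $X$ is called *$\mathfrak B$-regular*. Then $\mathcal O(Z)\cong H^*(X)$ [ACLS, AC1], and the Poincaré polynomial satisfies a product formula of Kostant–Macdonald type [AC2].
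* Brion and Carrell [BC] extended this isomorphism to equivariant cohomology. Hausel and Rychlewicz [HR, R] treated groups with a suitable homomorphism from $\mathfrak B$, when the zero scheme over a Kostant section has the expected dimension.
* For a singular invariant subvariety $Y$ of a $\mathfrak B$-regular $X$, these methods see only the image of $H^*(X)\to H^*(Y)$. Carrell and Kaveh [CK] call $Y$ *principal* if this map is onto. They prove that smooth $Y$ are principal, and that in general $Y$ is principal exactly when Chern classes of equivariant bundles generate $H^*(Y)$.

A torus need not exist. The Fano threefold of genus 12 with $\operatorname{Aut}^0=\mathbb G_a$ has a vector field with exactly one zero [HW].

The best results without a torus are those of Hu and Wu [HW]. For finite $Z$ they prove Carrell's conjecture that $X$ is rational, and the bound $\chi(X)\le 2^n\deg X$. For a single zero they prove $b_2(X)\le n$. They obtain $b_{2k}(X)\le\binom nk$ and $\chi(X)\le 2^n$ when $n\le3$ or when there is a normalizing torus. A bound depending only on $n$ was announced in the 2019 version of that preprint; the current version proves it only in these two cases.

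### Results

The stabilizer in $\operatorname{Aut}^0(X)$ of a zero of $V$ is a linear algebraic group. Hence $V$ has a Jordan decomposition $V=V_s+V_{\rm nil}$. Here $V_s$ generates a Zariski dense subgroup of a torus $T$, and $V_{\rm nil}$ generates a commuting action of $\mathbb G_a$, possibly trivial. The zero locus of $V_s$ is the smooth variety $X^T$.

**Theorem 1.** *There is a canonical ring isomorphism*
$$A(X,V)\cong H^*(X^T),$$
*under which $H^{p,q}(X^T)$ has degree $q-p$. In particular, if $V$ generates an action of $\mathbb G_a$, then $A(X,V)\cong H^*(X)$.*

This strongly restricts which singular germs of vector fields occur on projective manifolds.

**Theorem 2.** *Let $x$ be an isolated zero of $V$; the other zeros may be arbitrary. Let $r$ and $m$ be the dimensions of the kernel and the generalized kernel of the linear part $dV_x$. Let $F$ be the component of $X^T$ through $x$. Then $\dim F=m$, and the following hold.*

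1. *There is a canonical ring isomorphism $\mathcal O_{Z,x}\cong H^*(F)$. So $\mathcal O_{Z,x}$ is positively graded, and $H^*(F)$ is a complete intersection.*
2. *The odd cohomology of $F$ vanishes, and there are positive integers $w_1,\dots,w_m$ with*
$$\sum_k b_{2k}(F)\,t^k=\prod_{j=1}^m\frac{1-t^{w_j+1}}{1-t^{w_j}}.$$
*In particular $b_{2k}(F)\le\binom mk$.*
3. *If $r>0$, the multiplicity $\mu=\dim\mathcal O_{Z,x}$ satisfies*
$$2^r\le\mu\le(1+m/r)^r\le 2^n .$$
*Moreover $\mu=2^n$ if and only if $dV_x=0$.*
4. *$F$ is simply connected and rationally elliptic, with*
$$\dim\pi_{\rm even}(F)\otimes\mathbb Q=\dim\pi_{\rm odd}(F)\otimes\mathbb Q=r.$$

*If $x$ is the only zero of $V$, then $F=X$.*

Thus every projective manifold with a vector field having exactly one zero satisfies $H^*(X)\cong\mathcal O(Z)$, the product formula, and $\chi(X)\le 2^n$. The bound $(1+m/r)^r$ is attained on $(\mathbb P^k)^r$, with a principal nilpotent vector field on each factor.

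Both theorems come from a general statement. Let a connected linear algebraic group $G$, with Lie algebra $\mathfrak g$, act on a projective variety $Y$. The *total vector field* on $\mathfrak g\times Y$ restricts on $\{\xi\}\times Y$ to the vector field defined by $\xi$. Let $A_G(Y)$ be the hypercohomology ring of its Koszul complex, formed with Du Bois complexes when $Y$ is singular. The precise definition is in §2. Write $H_G^*=H^*_G(\mathrm{pt})$.

**Theorem 3.** *There is a natural ring homomorphism $\theta:H_G^*(Y)\to A_G(Y)$.*

1. *If $H_G^*(Y)\to H^*(Y)$ is onto, then $\theta$ induces an isomorphism*
$$\mathbb C[\mathfrak g]\otimes_{H_G^*}H^*_G(Y)\cong A_G(Y).$$
*This applies if $G$ is unipotent, or $Y$ is smooth, or $H^{\rm odd}(Y)=0$.*
2. *Suppose $Y$ is smooth, and let $S\to\mathfrak g$ be any morphism from an affine variety. The Koszul complex of the induced vector field on $S\times Y$, relative to $S$, has hypercohomology ring $\mathcal O(S)\otimes_{H_G^*}H_G^*(Y)$.*

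The map $H_G^*\to\mathbb C[\mathfrak g]$ here is $\theta$ for a point. It is the Chern–Weil map, up to rescaling $\mathfrak g$. Taking $S$ to be a Kostant section recovers the ring isomorphisms for smooth varieties in [BC, HR, R].

For reductive $G$ and smooth $Y$, Theorem 3 is close to known equivariant Hodge theory [Te, CKP]. What is new is that $G$ may be nonreductive and $Y$ may be singular.

For the last result, let $\underline\Omega^p_Y$ denote the Du Bois complexes of $Y$. The zero scheme of a vector field $V$ on $Y$ is defined by the functions $Vf$, for $f\in\mathcal O_Y$.

**Theorem 4.** *Let $\mathbb G_a$ act on a projective variety $Y$, with generator $V$ and zero scheme $Z_Y$.*

1. *There is a bounded complex $\underline K$ on $Y$, filtered with graded pieces $\underline\Omega^p_Y[p]$, whose cohomology sheaves are coherent $\mathcal O_{Z_Y}$-modules. There is a natural ring isomorphism $\mathbb H^*(Y,\underline K)\cong H^*(Y)$.*

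*Suppose now that there is a single fixed point $o$.*

2. *There is a natural ring homomorphism $\kappa_Y:\mathcal O(Z_Y)\to H^*(Y)$. For every equivariant embedding of $Y$ in a smooth projective $X$ with one fixed point, the image of $H^*(X)\to H^*(Y)$ is the image of $\kappa_Y$.*
3. *If $Y$ is seminormal at $o$ and $\mathcal H^q(\underline\Omega^p_Y)_o=0$ whenever $q\ge\max(p,1)$, then $\kappa_Y$ is onto.*

So with one fixed point, all of $H^*(Y)$, including its odd part, is computed by a stalk at $o$. Part 3 shows that an invariant subvariety with a finite quotient singularity or a toric singularity at $o$ is principal.

**The idea.** Equivariant Hodge theory usually averages over a maximal compact subgroup, which gives nothing for $\mathbb G_a$. We use instead Deligne's Hodge filtration on the noncompact varieties $(Y\times P)/G$ that approximate the Borel construction, as in [To, EG]. Here $P$ is an open subset of a representation $W$. Forms on the quotient pull back to Koszul cycles on $Y\times P$. Their classes extend to $Y\times W$, and can then be restricted to $Y\times\{0\}$.

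## 2. Preliminaries

We use simplicial varieties to handle singularities. A variety is regarded as a constant simplicial variety, and only this case is needed for Theorems 1 and 2.

### 2.1. Hodge theory

We use the following standard facts [D, PS].

**(H1)** Every mixed Hodge structure $H$ has a splitting $H_{\mathbb C}=\bigoplus I^{p,q}$, which is functorial and compatible with tensor products. One has $\dim I^{p,q}=\dim I^{q,p}$. The space $H^{(p)}:=\bigoplus_qI^{p,q}$ maps isomorphically onto the $p$-th graded piece of the Hodge filtration. For the $k$-th cohomology of a projective variety, $I^{p,q}=0$ unless $p+q\le k$.

**(H2)** For a smooth simplicial variety $M$ there are maps
$$h:H^k(M)^{(p)}\longrightarrow H^{k-p}(M,\Omega^p),$$
where $\Omega^p$ denotes algebraic forms. They are natural in $M$ and compatible with products. They are isomorphisms if all terms of $M$ are projective.

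To define $h$, choose inductively smooth compactifications of the terms of $M$, with normal crossing boundary $D$, to which the face maps extend. By Deligne's degeneration theorem, the $p$-th graded piece of the Hodge filtration on $H^k(M)$ is $H^{k-p}(\overline M,\Omega^p(\log D))$. Now restrict to $M$. Every morphism extends to suitable compactifications, which gives naturality and independence of choices. The wedge product of logarithmic forms gives compatibility with products.

**(H3)** Let $\varepsilon:Y_\bullet\to Y$ be a proper hypercover with smooth terms. Then $H^*(Y)=H^*(Y_\bullet)$. The complex $\underline\Omega^p_Y=R\varepsilon_*\Omega^p_{Y_\bullet}$ is independent of the hypercover and has bounded coherent cohomology. It vanishes for $p>\dim Y$ [DB, GNPP]. The sheaf $\mathcal H^0(\underline\Omega^0_Y)$ is the structure sheaf of the seminormalization [S]. At points that are étale locally finite quotient or toric singularities, $\mathcal H^q(\underline\Omega^p_Y)=0$ for all $q>0$ [DB, GNPP].

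If a connected group $G$ acts on a projective $Y$, the hypercover can be chosen equivariant, with projective terms. Indeed, Deligne's construction [D, III, §6.2] successively resolves the irreducible components of coskeleta. These components are $G$-stable, and group actions lift to functorial resolutions [K]. In the same way, two equivariant hypercovers have a common refinement, and equivariant morphisms lift to suitable hypercovers. If $Y$ is smooth we take $Y_\bullet=Y$.

### 2.2. The Koszul complex of a group action

Put $R=\mathbb C[\mathfrak g]=\bigoplus_d R_d$. Let $e_a$ be a basis of $\mathfrak g$, with dual basis $e^a\in R_1$. On a smooth simplicial $G$-variety $M$, consider the sheaf of differential graded algebras
$$C=R\otimes\bigoplus_j\Omega^j_M[j],\qquad\text{with differential }\ \sum_a e^a\otimes\iota_{e_a}.$$
Here $\iota_{e_a}$ is contraction with the vector field defined by $e_a$. This is the Koszul complex of the total vector field on $\mathfrak g\times M$. It pulls back along equivariant morphisms.

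It is the direct sum of the subcomplexes
$$C_p=\bigl(\Omega^p\to R_1\otimes\Omega^{p-1}\to\cdots\to R_p\otimes\mathcal O\bigr),$$
which lie in degrees $-p,\dots,0$ and satisfy $C_pC_{p'}\subset C_{p+p'}$. Projection onto the first term defines the *symbol*
$$\sigma:\mathbb H^i(M,C_p)\to H^{i+p}(M,\Omega^p).$$

For a projective $G$-variety $Y$, set
$$A_G(Y)=\bigoplus_p\mathbb H^*(Y_\bullet,C_p).$$
This is an $R$-algebra. Refining the hypercover induces an isomorphism, because it does so on each $H^*(Y_\bullet,\Omega^j)$.

## 3. Proof of Theorem 3

Let $\varphi:H^*_G(Y)\to H^*(Y)$ be the forgetful map.

**Proposition 5.** *There is a ring homomorphism $\theta:H^*_G(Y)\to A_G(Y)$, natural in $Y$ and $G$, such that for $\alpha\in H^k_G(Y)^{(p)}$,*
$$\theta(\alpha)\in\mathbb H^{k-2p}(Y_\bullet,C_p)\qquad\text{and}\qquad\sigma(\theta(\alpha))=h(\varphi(\alpha)).$$

*Proof.* Write $M=Y_\bullet$, and fix $N\ge k+2$. By [To, EG] there is a representation $W$ of $G$ with an invariant open subset $P$ such that $W\setminus P$ has codimension at least $N$, and $P$ is a principal $G$-bundle over a quasi-projective variety. For $G=\mathbb G_a$ one can take
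$$W=\mathbb C^N\times\mathbb C^N,\qquad z\cdot(a,b)=(a,b+za),\qquad P=\{a\ne0\}.$$

Each term of $M$ is smooth and projective, so it has a $G$-linearized ample line bundle. Hence $Q=(M\times P)/G$ is a smooth simplicial variety. Consider the maps
$$Q\xleftarrow{\ \pi\ }M\times P\xrightarrow{\ j\ }M\times W\xleftarrow{\ i_0\ }M,\qquad i_0(y)=(y,0).$$
Write $\operatorname{pr}$ for the projections to $M$.

In degrees at most $2N-2$ we have $H^*_G(Y)=H^*(Q)$, and this identification defines the mixed Hodge structure on equivariant cohomology. In the same range, $\operatorname{pr}^*:H^*(M)\to H^*(M\times P)$ is bijective, and
$$\pi^*\alpha=\operatorname{pr}^*\varphi(\alpha).\tag{1}$$
In particular, $\varphi$ is a morphism of mixed Hodge structures.

*Step 1: pull back.* The vector fields $e_a$ on $M\times P$ are tangent to the fibres of $\pi$. So each $\iota_{e_a}$ kills every form pulled back from $Q$. Therefore pullback is a homomorphism of differential graded algebras
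$$\Bigl(\bigoplus_p\Omega^p_Q[p],\ 0\Bigr)\longrightarrow\pi_*C,$$
and it sends $\Omega^p_Q[p]$ into $\pi_*C_p$. Applying it to $h(\alpha)\in H^{k-p}(Q,\Omega^p)$ gives a class
$$\beta\in\mathbb H^{k-2p}(M\times P,C_p),\qquad\sigma(\beta)=\pi^*h(\alpha).$$

*Step 2: extend.* On a smooth variety, the cohomology of a locally free sheaf with supports in a closed set of codimension at least $N$ vanishes in degrees below $N$. By the spectral sequence of a simplicial space, the same holds on $M\times W$ with supports in $M\times(W\setminus P)$. Since $C_p$ consists of locally free sheaves in degrees at least $-p$, the maps
$$j^*:\mathbb H^i(M\times W,C_p)\to\mathbb H^i(M\times P,C_p),$$
$$j^*:H^{i+p}(M\times W,\Omega^p)\to H^{i+p}(M\times P,\Omega^p)\tag{2}$$
are bijective when $i+p\le N-2$. This holds for $i=k-2p$. So $\beta=j^*\hat\beta$ for a unique class $\hat\beta$.

*Step 3: restrict.* The origin of $W$ is fixed, so $i_0$ is equivariant. Define
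$$\theta(\alpha)=i_0^*\hat\beta\in\mathbb H^{k-2p}(M,C_p).$$

*The symbol.* By (1) and the naturality of $h$,
$$\sigma(\beta)=h(\pi^*\alpha)=\operatorname{pr}^*h(\varphi(\alpha))\quad\text{on }M\times P.$$
Since (2) is injective, $\sigma(\hat\beta)=\operatorname{pr}^*h(\varphi(\alpha))$ on $M\times W$. Applying $i_0^*$ gives $\sigma(\theta(\alpha))=h(\varphi(\alpha))$.

*Naturality.* Each step commutes with pullback along equivariant maps of $M$. Each also commutes with pullback along linear maps $(W',P')\to(W,P)$ that are equivariant for a homomorphism $G'\to G$. Two choices of $(W,P)$ can be compared through their product. Hence $\theta$ is independent of this choice and natural in $Y$ and $G$.

*Products.* For classes of degrees $k$ and $k'$, take $N\ge k+k'+2$. The maps $h$, $\pi^*$, $j^*$ and $i_0^*$ preserve products, and the extension in Step 2 is unique. So $\theta$ is a ring homomorphism. ∎

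**Proof of Theorem 3(1).** For each $p$, choose a basis $\mathcal B_p$ of $H^*(Y)^{(p)}$ consisting of classes of pure cohomological degree. Since $\varphi$ is a surjective morphism of mixed Hodge structures, each $\alpha\in\mathcal B_p$ lifts to a class $\tilde\alpha\in H^*_G(Y)^{(p)}$ of the same degree. By the Leray–Hirsch theorem, the $\tilde\alpha$ form a basis of $H^*_G(Y)$ over $H^*_G$. It therefore suffices to show that the $\theta(\tilde\alpha)$ form a basis of $A_G(Y)$ over $R$.

Let $C^{\le p}\subset C$ be the subcomplex involving only forms of degree at most $p$. It contains $C_p$, and there is an exact sequence of complexes of $R$-modules
$$0\to C^{\le p-1}\to C^{\le p}\to R\otimes\Omega^p[p]\to0.\tag{3}$$
For $\alpha\in\mathcal B_p$, the class $\theta(\tilde\alpha)\in\mathbb H^*(Y_\bullet,C^{\le p})$ maps to $1\otimes h(\alpha)$, by Proposition 5. By (H2), these images form an $R$-basis of $R\otimes H^*(Y_\bullet,\Omega^p)$.

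So the long exact sequence of (3) breaks into short exact sequences. By induction on $p$, the module $\mathbb H^*(Y_\bullet,C^{\le p})$ is free on the classes $\theta(\tilde\alpha)$ with $\alpha\in\mathcal B_0\cup\dots\cup\mathcal B_p$. Each summand $C_d$ lies in $C^{\le p}$ for $p\ge d$. Letting $p\to\infty$ proves the claim.

It remains to check surjectivity of $\varphi$ in the three listed cases. If $G$ is unipotent, it is contractible and $\varphi$ is bijective. If $Y$ is smooth, surjectivity is the equivariant formality of smooth projective varieties [GKM]. If $H^{\rm odd}(Y)=0$, the spectral sequence of the Borel fibration degenerates by parity. ∎

**Proof of Theorem 3(2).** The Koszul complex on $S\times Y$ is $\mathcal O(S)\otimes_RC$. The Čech complex of $C$ for a finite affine cover of $Y$ is a bounded complex of flat $R$-modules. Its cohomology $A_G(Y)$ is free by part (1). Hence taking its cohomology commutes with $\mathcal O(S)\otimes_R-$, and the assertion follows from part (1). ∎

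**The case of a point.** We check that $\theta:H_G^*\to R$ is the Chern–Weil map up to scale. By naturality it is pulled back from the maximal reductive quotient of $G$, and its values are invariant polynomials. An invariant polynomial on a reductive Lie algebra is determined by its restrictions along cocharacters. So it suffices to treat $G=\mathbb G_m$.

In that case the generator of $H^2_G$ maps to a multiple of the coordinate on $\mathfrak g$. The multiple is nonzero. Otherwise Theorem 3(2) would identify $H^*(\mathbb P^1)$ with the ring $\mathbb C\times\mathbb C$ of functions on the zeros of $z\,\partial/\partial z$.

## 4. Vector fields on projective manifolds

**Lemma 6.** *Restriction of forms is a quasi-isomorphism from $K(X,V)$ to $K(X^T,V_{\rm nil})$, viewed as a complex on $X$.*

*Proof.* A zero of $V$ is a common zero of $V_s$ and $V_{\rm nil}$, because stabilizers are algebraic subgroups. On $X^T$ we have $V=V_{\rm nil}$. So both complexes are exact away from $Z$.

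Let $x\in Z$. The isotropy representation preserves Jordan decompositions, so $(dV_s)_x$ is the semisimple part of $dV_x$. Its kernel is the tangent space of $X^T$. Hence this tangent space is the generalized kernel of $dV_x$, and $dV_x$ is invertible on the normal space.

Choose local coordinates $u_1,\dots,u_m,y_1,\dots,y_l$ at $x$ with $X^T=\{y=0\}$. Since $V$ is tangent to $X^T$, each $Vy_i$ lies in $(y_1,\dots,y_l)$. Invertibility on the normal space and Nakayama's lemma give
$$(Vy_1,\dots,Vy_l)=(y_1,\dots,y_l).$$

Near $x$, the complex $K(X,V)$ is the tensor product of the Koszul complexes of $(Vu_i)$ and $(Vy_i)$. The second factor resolves $\mathcal O_{X^T}$. Replacing it by $\mathcal O_{X^T}$ is exactly the restriction map. ∎

**Proof of Theorem 1.** By Lemma 6, $A(X,V)\cong A(X^T,V_{\rm nil})$ as rings. Apply Theorem 3(2) with $G=\mathbb G_a$, with $Y=X^T$, and with $S$ the point of $\mathfrak g$ that gives $V_{\rm nil}$. Since $H_G^*=\mathbb C$ and $H_G^*(Y)=H^*(Y)$, we get $A(X^T,V_{\rm nil})\cong H^*(X^T)$. By Proposition 5, $H^{p,q}$ goes to degree $(p+q)-2p=q-p$. ∎

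**Proof of Theorem 2.** The equality $\dim F=m$ was shown in Lemma 6.

*Part 1.* Write the zero set of $V|_F$ as $\{x\}\sqcup Z'$. The complex $K(F,V)$ is exact away from this set. Near $x$ it resolves $\mathcal O_{Z,x}$, by Lemma 6 and because the zero is isolated. Mayer–Vietoris for the cover by $F\setminus Z'$ and $F\setminus\{x\}$ gives a product of rings
$$H^*(F)\cong A(F,V)\cong\mathcal O_{Z,x}\times A'.$$
Since $F$ is connected, $H^*(F)$ has no idempotents other than $0$ and $1$. So $A'=0$.

The ring $\mathcal O_{Z,x}$ is an Artinian complete intersection, since it is cut out by the $n$ components of $V$. It lies in degree $0$ of $A(F,V)$, so $H^{p,q}(F)=0$ for $p\ne q$. We grade it by giving $H^{2k}(F)$ degree $k$.

*Part 2.* The Zariski tangent space of $Z$ at $x$ is $\ker dV_x$. So $\mathcal O_{Z,x}$ has embedding dimension $r$. Being a complete intersection does not depend on the presentation. A minimal graded presentation therefore has the form
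$$H^*(F)=\mathbb C[x_1,\dots,x_r]/(f_1,\dots,f_r),\tag{4}$$
where the $f_i$ form a homogeneous regular sequence in $(x_1,\dots,x_r)^2$.

Order the degrees $a_i=\deg x_i$ and $d_i=\deg f_i$ so that $a_1\ge\dots\ge a_r$ and $d_1\ge\dots\ge d_r$. Then
$$d_i\ge2a_i.\tag{5}$$
This inequality is standard in rational homotopy theory; compare [FH]. To prove it, set $x_{i+1}=\dots=x_r=0$. The quotient ring is Artinian, so at least $i$ of the $f_j$ remain nonzero. Each of these has degree at least $2a_i$.

By (4), the Poincaré polynomial is
$$\sum_k b_{2k}(F)\,t^k=\prod_{i=1}^r\frac{1-t^{d_i}}{1-t^{a_i}}=\prod_{i=1}^r\ \prod_{w=a_i}^{d_i-1}\frac{1-t^{w+1}}{1-t^{w}}.$$
Its degree is $m$. Hence $\sum_i(d_i-a_i)=m$, and the last product has exactly $m$ factors. The polynomial is monic and all its roots have absolute value $1$. As in [HW], it follows that its $k$-th coefficient is at most $\binom mk$.

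*Part 3.* Setting $t=1$ gives $\mu=\prod_i d_i/a_i$. By (5), $\mu\ge2^r$. Since $d_i/a_i\le1+(d_i-a_i)$, the inequality of arithmetic and geometric means gives
$$\mu\le\prod_i\bigl(1+(d_i-a_i)\bigr)\le(1+m/r)^r.$$
For real $c\ge1$ we have $1+c\le2^c$, with equality only at $c=1$. Taking $c=m/r$ gives $(1+m/r)^r\le2^m\le2^n$.

Thus $\mu=2^n$ forces $r=m=n$, which means $dV_x=0$. Conversely, if $r=n$, the lower and upper bounds both equal $2^n$.

*Part 4.* The closure of each nontrivial $\mathbb G_a$-orbit in $F$ is a rational curve through a fixed point. The only fixed point is $x$, since a point of $Z'$ would give a unital homomorphism $A'\to\mathbb C$. So $F$ is rationally chain connected, and therefore simply connected by the theorem of Campana and Kollár–Miyaoka–Mori.

Also $F$ is formal [DGMS]. By (4), its minimal model over $\mathbb C$ is the Koszul algebra of $f_1,\dots,f_r$. This has $r$ generators of even degrees $2a_i$ and $r$ generators of odd degrees $2d_i-1$. These generators are dual to a basis of $\pi_*(F)\otimes\mathbb C$.

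*The last assertion.* Every component of $X^T$ contains a zero of $V$, by Borel's fixed point theorem. If there is only one zero, then $X^T$ is connected. A nontrivial torus action on $X$ has at least two fixed components, the source and the sink of a general one-parameter subgroup. Hence $T$ is trivial and $F=X$. ∎

Summing the multiplicities gives a global consequence. If $V$ has exactly $k$ distinct zeros, then $\dim H^*(X)\le 2^nk$.

Naturality also gives the following. It removes the torus hypotheses from the surjectivity theorem for maps in [CK] and adds a converse.

**Corollary 7.** *Let $f:X'\to X$ be an equivariant morphism of smooth projective $\mathbb G_a$-varieties, each with one fixed point. Then $f^*:H^*(X)\to H^*(X')$ is onto if and only if $df$ is injective at the fixed point $o'$ of $X'$.*

*Proof.* Let $V'$ be the generator on $X'$. By naturality of $\theta$, the map $f^*$ is the pullback of functions between the two zero schemes. A homomorphism of local Artinian $\mathbb C$-algebras with residue field $\mathbb C$ is onto exactly when the induced map of tangent spaces is injective. Here this means $\ker df_{o'}\cap\ker dV'_{o'}=0$.

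The space $\ker df_{o'}$ is stable under the nilpotent operator $dV'_{o'}$. So it meets $\ker dV'_{o'}$ nontrivially unless it is zero. ∎

## 5. Singular varieties

**Proof of Theorem 4.** For $G=\mathbb G_a$ we have $R=\mathbb C[s]$, and $C_p$ is the truncated Koszul complex
$$K_p=\bigl(\Omega^p\xrightarrow{\iota_V}\cdots\xrightarrow{\iota_V}\mathcal O\bigr)$$
on $Y_\bullet$. Multiplication by $s$ is the inclusion $K_p\subset K_{p+1}$. Theorem 3(1) gives $A_G(Y)\cong H^*(Y)[s]$. Setting $s=1$, we obtain a natural ring isomorphism
$$H^*(Y)\cong\varinjlim_p\mathbb H^*(Y_\bullet,K_p),\tag{6}$$
under which $H^k(Y)^{(p)}$ has degree $k-2p$.

*Part 1.* The cone of $R\varepsilon_*K_{p-1}\to R\varepsilon_*K_p$ is $\underline\Omega^p_Y[p]$. By (H3), the complexes $R\varepsilon_*K_p$ therefore stabilize for $p\ge\dim Y$. Their stable value $\underline K$ has bounded coherent cohomology, and the right side of (6) is $\mathbb H^*(Y,\underline K)$.

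Let $f$ be a local function on $Y$, pulled back to $Y_\bullet$. The identity
$$\iota_V(df\wedge\omega)+df\wedge\iota_V\omega=(Vf)\,\omega$$
shows that multiplication by $Vf$ is null-homotopic as a map $K_p\to K_{p+1}$. So $Vf$ kills the cohomology sheaves of $\underline K$.

*Part 2.* Let $Y^\circ$ be an affine neighbourhood of $o$. The cohomology sheaves of $\underline K$ are supported at $o$. So restriction gives a ring isomorphism $\mathbb H^*(Y,\underline K)\cong\mathbb H^*(Y^\circ,\underline K)$. The inclusion of $K_0=\mathcal O$ then gives a ring homomorphism
$$\mathcal O(Y^\circ)\to\mathbb H^*(Y^\circ,\underline K)\cong H^*(Y).$$
It kills each $Vf=\iota_Vdf$, so it factors through $\mathcal O(Z_Y)$. This defines $\kappa_Y$.

The map $\kappa_Y$ is natural in $Y$. For a smooth $X$ with one fixed point, $\kappa_X$ is the isomorphism of Theorem 2. So for $Y\subset X$, the restriction map in cohomology factors as
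$$H^*(X)\cong\mathcal O(Z_X)\twoheadrightarrow\mathcal O(Z_Y)\xrightarrow{\kappa_Y}H^*(Y).$$

*Part 3.* Shrink $Y^\circ$ so that the hypotheses hold on all of it. There is a finite spectral sequence
$$E_1^{-p,q}=\Gamma\bigl(Y^\circ,\mathcal H^q(\underline\Omega^p_Y)\bigr)\ \Longrightarrow\ \mathbb H^{q-p}(Y,\underline K).$$
By hypothesis, all terms of positive total degree vanish. The only nonzero term of total degree $0$ is $E_1^{0,0}=\mathcal O(Y^\circ)$. So $\kappa_Y$ maps onto $\mathbb H^0(Y,\underline K)$. Moreover, by (6),
$$H^k(Y)^{(p)}=0\quad\text{for }k>2p.\tag{7}$$

It remains to exclude negative degrees. Suppose $I^{p,q}\ne0$ in $H^k(Y)$ with $k<2p$. By (H1) we have $p+q\le k$, so $2q\le2k-2p<k$. But also $I^{q,p}\ne0$, so $H^k(Y)^{(q)}\neq0$. This contradicts (7). Hence all of $H^*(Y)$ lies in degree $0$, and $\kappa_Y$ is onto. ∎

**Example.** Some hypothesis in part 3 is necessary even for irreducible $Y$. Carrell and Kaveh [CK] knew of no irreducible non-principal subvariety. Here is a short example; compare the discriminant varieties in [R].

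Let $\mathfrak B$ act diagonally on $(\mathbb P^1)^4$, by affine transformations of each factor. This action is regular. Take a smooth cubic curve $E$ in the plane $\mathbb P\bigl(\mathbb C^4/\mathbb C(1,1,1,1)\bigr)$. Let $Y\subset(\mathbb P^1)^4$ be the closure of the preimage in $\mathbb C^4$ of the affine cone over $E$. Then $Y$ is an irreducible invariant threefold, birational to $E\times\mathbb P^2$.

Let $\widetilde Y\to Y$ be a resolution that is an isomorphism over a dense open set $Y_0$. The map $H^1(\widetilde Y)\to H^1(Y_0)$ is injective. By Poincaré duality, $H^5_c(Y_0)$ maps onto $H^5(\widetilde Y)\ne0$. This map factors through $H^5(Y)$. So $H^5(Y)\ne0$, and $Y$ is not principal. Its cohomology ring is nevertheless given by Theorem 4(1).

**What is not proved here.** A $\mathfrak B$-regular variety is paved by affine spaces, so its cohomology is spanned by algebraic cycles. I do not know whether either statement holds for every projective manifold with a vector field having exactly one zero.
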